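\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Def}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The diameter of spaces with numerical index one]{Perfect Graphs and the Banach--Mazur Diameter of Spaces with Numerical Index One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
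A normed space has numerical index one if the norm of every operator on it equals the numerical radius. Kadets, Mart\'in, and Pay\'a asked for the Banach--Mazur diameter of the set of $n$-dimensional spaces with this property. We answer their question for complex scalars, up to a logarithmic factor: the diameter lies between $c\sqrt n$ and $C\sqrt n\log^3 n$. The upper bound comes from a theorem that holds over both fields: the unconditional norms of any two perfect graphs on $n$ vertices are at distance at most $C\sqrt n\log^3 n$. For real scalars this covers the spaces of index one that have a $1$-unconditional basis. The general real case remains open.
\end{abstract}

\maketitle

\section{Introduction}

A real or complex normed space $X$ has \Def{numerical index one} if every bounded operator $T$ on $X$ satisfies
\[
 \|T\| \ = \ \sup\{\,|a(Tx)| \ : \ x\in X,\ a\in X^*,\ \|x\|=\|a\|=a(x)=1\,\}.
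\]
The standard examples in dimension $n$ are $\ell_1^n$ and $\ell_\infty^n$. McGregor~\cite{McGregor} characterized the finite-dimensional spaces of index one by their extreme points, and Reisner~\cite{Reisner} described the real ones with a $1$-unconditional basis by means of perfect graphs. Oikhberg~\cite{Oikhberg} showed that spaces of index one are far from Euclidean. Following this result, Kadets, Mart\'in, and Pay\'a~\cite{KMP} asked how far they can be from one another: What is the Banach--Mazur diameter of the set of $n$-dimensional spaces with numerical index one? Is it asymptotically close to the diameter of the set of all $n$-dimensional spaces? The latter has order $n$, by theorems of John and Gluskin~\cite{Gluskin}; see~\cite{TJbook,LassakSzarek}. We know of no published upper bound for spaces of index one that improves on the order $n$.

Smaller diameters are known for spaces with many isometries. Tomczak-Jaegermann~\cite{TJsym} proved that two spaces with $1$-symmetric bases are at distance $O(\sqrt n)$. For $1$-unconditional bases, Lindenstrauss and Szankowski~\cite{LS} obtained the bound $O_\varepsilon(n^{2/3+\varepsilon})$. The purpose of this paper is to reach the exponent $\frac12$ for the unconditional spaces that come from perfect graphs, and to deduce an answer to the question of Kadets, Mart\'in, and Pay\'a for complex scalars. We show that the diameter $\Delta_n$ of the set of complex $n$-dimensional spaces with numerical index one satisfies
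\[
 \sqrt{n/3} \ \le\ \Delta_n \ \le\ C\sqrt n\,\log^3(2n).
\]
Thus $\Delta_n=n^{1/2+o(1)}$, and the second part of the question has a negative answer over $\C$. Over $\R$ we prove the same bound only for certain subclasses.

The paper is organized as follows. Section~\ref{sec:background} fixes notation and states the results that we quote.

In Section~\ref{sec:distance} we consider the space $X_G$ of a perfect graph $G$. The main result is Theorem~\ref{thm:distance}, which bounds $d(X_G,X_H)$ for any two perfect graphs on $n$ vertices. The isomorphism is block diagonal with random orthogonal blocks. Random orthogonal maps are a classical tool for such estimates~\cite{BenyaminiGordon}, as are decompositions of a basis into homogeneous pieces~\cite{TJsym,LS}. Here the blocks are taken from colorings of the two graphs or of their complements.

Section~\ref{sec:complex} supplies the reduction to graphs. Theorem~\ref{thm:structure} shows that if the extreme points of a complex unit ball and of its dual pair to modulus $0$ or $1$, then the space is of the form $X_G$. No basis is assumed.

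In Section~\ref{sec:diameter} we combine the two theorems to estimate $\Delta_n$ (Theorem~\ref{thm:main}), and we record what follows for real spaces. Section~\ref{sec:conclude} lists the questions that we leave open.

\section{Background}\label{sec:background}

Let $\K$ be $\R$ or $\C$. The \Def{Banach--Mazur distance} of two $n$-dimensional normed spaces over $\K$ is
\[
 d(X,Y)\ :=\ \inf\{\|T\|\,\|T^{-1}\| \ :\ T\colon X\to Y \text{ a $\K$-linear isomorphism}\}.
\]
It is submultiplicative, and $d(X^*,Y^*)=d(X,Y)$. We write $B_X$ for the closed unit ball of $X$ and $\ext B_X$ for its set of extreme points.

\begin{theorem}[\cite{McGregor}]\label{thm:mcgregor}
A finite-dimensional real or complex space $X$ has numerical index one if and only if $|a(v)|=1$ for all $v\in\ext B_X$ and $a\in\ext B_{X^*}$.
\end{theorem}

We identify the dual of $\K^n$ with $\K^n$ through the bilinear pairing $a(x)=\sum_i a_ix_i$. Products and absolute values of vectors are taken coordinatewise. For $C\subseteq[n]$, the vector $\1_C$ is the indicator of $C$, and $r(C):=\sum_{i\in C}r_i$ for $r\in\R^n$.

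Let $G$ be a graph on $[n]$ with complement $\overline G$. We write $G[I]$ for the subgraph induced on $I$, and $\alpha(G)$ and $\omega(G)$ for the largest sizes of a stable set and of a clique. The graph is \Def{perfect} if every induced subgraph $G[I]$ can be partitioned into $\omega(G[I])$ stable sets. The \Def{stable set polytope} $P_G$ is the convex hull of the indicators of the stable sets.

\begin{theorem}[\cite{Lovasz,Fulkerson,Chvatal}]\label{thm:perfect}
If $G$ is perfect, then so is $\overline G$, and
\[
 P_G\ =\ \{r\in\R^n_{\ge0} \ :\ r(C)\le1 \text{ for all cliques } C\}.
\]
\end{theorem}

\begin{definition}
For a perfect graph $G$ on $[n]$, the space $X_G$ is $\K^n$ with the norm
\[
 \|x\|_G\ :=\ \max_{C\text{ clique}}\ \sum_{i\in C}|x_i|.
\]
\end{definition}

The complete graph gives $\ell_1^n$ and the edgeless graph gives $\ell_\infty^n$. The unit ball of $X_G$ is $\{x:|x|\in P_G\}$. Hence we have the following properties.
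\begin{enumerate}[\rm (P1)]
\item The unit ball of $X_G$ is the convex hull of the vectors that are supported on a stable set and have entries of modulus at most $1$.
\item The dual of $X_G$ is $X_{\overline G}$.
\item The coordinate subspace indexed by $I$ is $X_{G[I]}$, and the coordinate projection onto it is a contraction.
\end{enumerate}

A lattice polytope in $\R^n$ is \Def{reflexive} if it is given by inequalities $a(x)\le 1$ with integral vectors $a$. It is \Def{unconditional} if it is invariant under changing signs of coordinates, and \Def{locally anti-blocking} if it is mapped into itself by all coordinate projections.

\begin{theorem}[{\cite[Sec.~4]{KOS}}]\label{thm:KOS}
If $P\subset\R^n$ is a locally anti-blocking reflexive polytope, then $P\cap\R^n_{\ge0}=P_G$ for a perfect graph $G$. In particular, an unconditional reflexive polytope is the unit ball of a real space $X_G$.
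\end{theorem}

In Section~\ref{sec:complex} we need Rosenlicht's lemma on units.

\begin{theorem}[{\cite{Rosenlicht}, \cite[Prop.~1.1]{KKV}}]\label{thm:rosenlicht}
Let $Y$ and $Z$ be irreducible complex varieties. Every invertible regular function on $Y\times Z$ has the form $f_1(y)f_2(z)$ with $f_1,f_2$ regular and invertible.
\end{theorem}

We also use two standard facts of semialgebraic geometry~\cite{BCR,vdD}. First, a semialgebraic family of nonempty sets has a semialgebraic selection. Second, given finitely many semialgebraic maps on a sphere and finitely many semialgebraic subsets of it, there are finitely many disjoint open sets whose union has full measure, such that the maps are smooth on each of them and each of them is contained in or disjoint from each given subset. Finally, a real algebraic subset of the torus $\T^n=\{\zeta\in\C^n:|\zeta_i|=1 \text{ for all } i\}$ is either all of $\T^n$ or closed and nowhere dense.

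\section{Distances between perfect graph spaces}\label{sec:distance}

Everything in this section holds for both fields. We first produce the blocks of the isomorphism.

\begin{lemma}\label{lem:orthogonal}
Let $t\ge1$ and $\kappa:=4\sqrt{2\log(8t)}$. There is a real orthogonal $t\times t$ matrix $O$ with the following property. If $y,w\in\K^t$ have entries of modulus at most $1$ and are supported on sets of sizes $a$ and $b$, then
\[
 |w(Oy)|\ \le\ \frac{\kappa}{\sqrt t}\,\bigl(a\sqrt b+b\sqrt a\bigr).
\]
In particular, all entries of $O$ have modulus at most $2\kappa/\sqrt t$.
\end{lemma}

\begin{proof}
Choose $O$ according to Haar measure. Fix $y,w\in\{0,\pm1\}^t$ with exactly $a\ge1$ and $b\ge1$ nonzero entries. Then $w(Oy)/\sqrt{ab}$ is distributed like a coordinate of a uniform point on the unit sphere of $\R^t$. Its modulus therefore exceeds $\tau$ with probability at most $2e^{-t\tau^2/2}$. Take $\tau^2=2(a+b)\log(8t)/t$. There are at most $(2t)^{a+b}$ pairs $(y,w)$ for given $a$ and $b$, and
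\[
 \sum_{a,b\ge1}(2t)^{a+b}\cdot2\,(8t)^{-(a+b)}\ =\ \frac29\ <\ 1 .
\]
So some $O$ satisfies $|w(Oy)|\le\frac{\kappa}{4\sqrt t}\sqrt{ab(a+b)}$ for all these pairs, and $\sqrt{ab(a+b)}\le a\sqrt b+b\sqrt a$. By convexity the bound extends to real vectors with entries in $[-1,1]$. Splitting into real and imaginary parts costs a factor $4$.
\end{proof}

\begin{definition}
Let $s$ be a power of two. A set $V$ of vertices of $G$ is \Def{$s$-homogeneous} if $\alpha(G[V])\le8s$ and $V$ is a disjoint union of stable sets of size $s$. We call these stable sets the \Def{classes} of $V$.
\end{definition}

Any union of classes is again $s$-homogeneous. The next estimate is the heart of the argument.

\begin{proposition}\label{prop:core}
Let $G$ and $H$ be perfect graphs on $q$ vertices whose vertex sets are $s$-homogeneous and $t$-homogeneous, respectively, where $s\le t$. Then
\[
 d(X_G,X_H)\ \le\ 2^{12}\bigl(\sqrt q+\sqrt{st}\,\bigr)\log(8t).
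\]
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_{q/t}$ be the classes of $H$. Put $p:=t/s$, which is an integer, and group the classes of $G$ into sets $E_1,\dots,E_{q/t}$ of $p$ classes each. Then $|E_j|=|F_j|=t$. Let $T\colon X_H\to X_G$ map $\K^{F_j}$ onto $\K^{E_j}$ by the matrix $O$ of Lemma~\ref{lem:orthogonal}, for every $j$.

By (P1), $\|T\|$ is the supremum of $|w(Ty)|$, where $y$ is supported on a stable set $S$ of $H$, $w$ is supported on a clique $C$ of $G$, and all entries have modulus at most $1$. Put $a_j:=|S\cap F_j|$ and $b_j:=|C\cap E_j|$. A clique meets every class at most once, so $b_j\le p$. Moreover $\sum_ja_j\le8t$, and hence $\sum_j\sqrt{a_j}\le\sqrt{8q}$ by the Cauchy--Schwarz inequality. Lemma~\ref{lem:orthogonal} gives
\[
 \|T\|\ \le\ \frac{\kappa}{\sqrt t}\,\bigl(8t\sqrt p+p\sqrt{8q}\,\bigr).
\]

For $T^{-1}$ we have to bound $|w(T^{-1}x)|$, where now $x$ is supported on a stable set of $G$ and $w$ on a clique of $H$. The vector $x$ has at most $8s$ nonzero entries. Each of them lies in some $E_j$, and $w$ has at most one nonzero entry in the corresponding $F_j$. So $w(T^{-1}x)$ is a sum of at most $8s$ terms, each bounded by an entry of $O$ in modulus, and
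\[
 \|T^{-1}\|\ \le\ \frac{16\kappa s}{\sqrt t}.
\]
Multiplying, $\|T\|\,\|T^{-1}\|\le16\kappa^2(8\sqrt{st}+\sqrt{8q})$, where $\kappa^2=32\log(8t)$.
\end{proof}

The proposition is useful when $st$ is at most the number of vertices. Perfection allows us to arrange this, if necessary by passing to complements.

\begin{lemma}\label{lem:homogeneous}
Let $G$ be a perfect graph on $m$ vertices and $L\ge\log_2(2m)$. There are powers of two $s,s'$ with $ss'\le m$, an $s$-homogeneous set $V$ of $G$, and an $s'$-homogeneous set $V'$ of $\overline G$, such that $|V|,|V'|\ge m/(8L)$.
\end{lemma}

\begin{proof}
Partition the vertices into stable sets $S_1,S_2,\dots$, each of maximum size in the graph that remains after removing its predecessors. For a power of two $s$, let $V_s$ be the union of the $S_i$ with $s\le|S_i|<2s$. When the first of these sets is chosen, all of $V_s$ is still present. Hence $\alpha(G[V_s])<2s$. There are at most $L$ relevant values of $s$, so one of them has $|V_s|\ge m/L$. Keep $s$ vertices from each $S_i\subseteq V_s$. This gives an $s$-homogeneous set $V$ with $|V|\ge m/(2L)$ and $\alpha(G[V])<2s$.

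Let $c:=|V|/s$ be the number of classes, so that $\omega(G[V])\le c$. Since $\overline G$ is perfect, $V$ can be partitioned into fewer than $2s$ cliques of $G$. Those with fewer than $c/4$ vertices cover at most half of $V$, and we discard them. Let $s'\ge1$ be the smallest power of two with $8s'\ge c$. Then $s'\le\max(1,c/4)$, so each remaining clique has at least $s'$ vertices. At least half of its vertices can therefore be split into cliques of size exactly $s'$. Let $V'$ be the union of all these small cliques. Then $|V'|\ge|V|/4$ and $\omega(G[V'])\le c\le8s'$, so $V'$ is $s'$-homogeneous in $\overline G$. Finally, $ss'\le sc\le m$.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $G$ and $H$ be perfect graphs on $m$ vertices and $L\ge\log_2(2m)$. There are vertex sets $I$ of $G$ and $J$ of $H$ with $|I|=|J|\ge m/(16L)$ and
\[
 d(X_{G[I]},X_{H[J]})\ \le\ 2^{13}\sqrt m\,\log(8m).
\]
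\end{lemma}

\begin{proof}
Lemma~\ref{lem:homogeneous} gives numbers $s,s'$ for $G$ and $t,t'$ for $H$ with $(st)(s't')\le m^2$. By (P2) the assertion does not change if we replace both graphs by their complements. So we may assume $st\le m$, and by symmetry $s\le t$. Let $V$ and $W$ be the $s$-homogeneous set of $G$ and the $t$-homogeneous set of $H$.

If $t\le|V|$, let $q$ be the largest multiple of $t$ not exceeding $\min(|V|,|W|)$. Then $q\ge m/(16L)$. Let $I$ consist of $q/s$ classes of $V$ and $J$ of $q/t$ classes of $W$, and apply Proposition~\ref{prop:core}.

If $t>|V|$, let $q$ be the largest power of two not exceeding $|V|$. Then $s\le q<t$ and $q\ge m/(16L)$. Let $I$ consist of $q/s$ classes of $V$, and let $J$ be a subset of size $q$ of one class of $W$. The set $J$ is $q$-homogeneous, and we apply Proposition~\ref{prop:core} with $q$ in place of $t$.
\end{proof}

\begin{theorem}\label{thm:distance}
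Let $G$ and $H$ be perfect graphs on $n$ vertices. Then, over $\R$ and over $\C$,
\[
 d(X_G,X_H)\ \le\ C\sqrt n\,\log^3(2n)
\]
for an absolute constant $C$.
\end{theorem}

\begin{proof}
Put $L:=\log_2(2n)$. Apply Lemma~\ref{lem:piece}, delete the two sets that it provides, and repeat with the remaining induced subgraphs until no vertex is left. This gives partitions $I_0,I_1,\dots$ and $J_0,J_1,\dots$ of the two vertex sets. The number $m_k$ of vertices left before step $k$ is at most $(1-\frac1{16L})^kn$. After scaling, we obtain isomorphisms $T_k\colon X_{G[I_k]}\to X_{H[J_k]}$ with
\[
 \|T_k\|,\ \|T_k^{-1}\|\ \le\ \bigl(2^{13}\log(8n)\bigr)^{1/2}\,m_k^{1/4}.
\]
Let $T$ be their direct sum. By (P3) and the triangle inequality, both $\|T\|$ and $\|T^{-1}\|$ are at most
\[
 \bigl(2^{13}\log(8n)\bigr)^{1/2}\,n^{1/4}\sum_{k\ge0}\Bigl(1-\frac1{64L}\Bigr)^{k}
 \ =\ 64L\,\bigl(2^{13}\log(8n)\bigr)^{1/2}\,n^{1/4}.
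\]
Hence $d(X_G,X_H)\le2^{25}L^2\log(8n)\sqrt n$.
\end{proof}

\section{Complex Boolean spaces and perfect graphs}\label{sec:complex}

\begin{definition}
A finite-dimensional normed space $X$ is \Def{Boolean} if $|a(v)|\in\{0,1\}$ for all $v\in\ext B_X$ and $a\in\ext B_{X^*}$.
\end{definition}

Spaces of index one are Boolean by Theorem~\ref{thm:mcgregor}. So are the spaces $X_G$, because a clique and a stable set share at most one vertex. Throughout this section $X$ is a \emph{complex} Boolean space of dimension $n\ge1$. Put
\begin{align*}
 U\ &:=\ \{v\in X \ :\ |a(v)|\in\{0,1\}\text{ for all }a\in\ext B_{X^*}\},\\
 U^*\ &:=\ \{a\in X^* \ :\ |a(v)|\in\{0,1\}\text{ for all }v\in U\}.
\end{align*}
These are real algebraic sets, with $\ext B_X\subseteq U\subseteq B_X$ and $\ext B_{X^*}\subseteq U^*\subseteq B_{X^*}$. Thus $B_X=\conv U$ and $B_{X^*}=\conv U^*$, and both norms are semialgebraic. We first show that the pairing of $U^*$ with $U$ consists of finitely many blocks of rank at most one.

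\begin{lemma}\label{lem:rankone}
There are finite coverings $U=\bigcup_\rho U_\rho$ and $U^*=\bigcup_\sigma U^*_\sigma$ by real algebraic sets such that
\[
 a(v)\,a'(v')\ =\ a(v')\,a'(v)\qquad\text{for all }v,v'\in U_\rho\text{ and }a,a'\in U^*_\sigma .
\]
\end{lemma}

\begin{proof}
Choose a basis and embed $X$ in $\C^{2n}$ by $v\mapsto(v,\bar v)$. Let $Z_\rho$ be the irreducible components of the Zariski closure of the image of $U$, and let $U_\rho$ be the set of points of $U$ that land in $Z_\rho$. The image of $U_\rho$ is Zariski dense in $Z_\rho$. Define $Z_\sigma^*$ and $U_\sigma^*$ in the same way.

The functions $a(v)$ and $\overline{a(v)}$ extend to regular functions $f$ and $g$ on the irreducible variety $Z^*_\sigma\times Z_\rho$. We have $fg(fg-1)=0$ on a dense subset. Hence $fg$ is identically $0$ or identically $1$. In the first case $a(v)=0$ on $U_\sigma^*\times U_\rho$. In the second case $f$ is invertible, and it factors by Theorem~\ref{thm:rosenlicht}.
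\end{proof}

The next lemma expresses that the Hopf bundle has nonzero Chern number. It will force $n$ independent phases to appear in $U$. Let $\Sigma$ be the Euclidean unit sphere of $\C^n$.

\begin{lemma}\label{lem:chern}
Let $x,b\colon\Sigma\to\C^n$ be Lipschitz maps with $\sum_i b_ix_i=1$, $x(\zeta z)=\zeta x(z)$, and $b(\zeta z)=\bar\zeta\, b(z)$ for all scalars $\zeta$ of modulus one. Put $\eta:=\sum_ib_i\,dx_i$ and $\Omega:=\sum_idb_i\wedge dx_i$. Then $\int_\Sigma\eta\wedge\Omega^{n-1}\ne0$.
\end{lemma}

\begin{proof}
Suppose first that $x$ and $b$ are smooth. The form $\eta$ is invariant under the circle action and takes the value $\sqrt{-1}$ on its generating vector field. So $\Omega=d\eta$ descends to a closed form on $\C P^{n-1}$. Any two such forms $\eta$ differ by the pullback of a $1$-form on $\C P^{n-1}$, so the cohomology class of $\Omega$ does not depend on $x$ and $b$. Integration along the fibres gives
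\[
 \int_\Sigma\eta\wedge\Omega^{n-1}\ =\ 2\pi\sqrt{-1}\int_{\C P^{n-1}}\Omega^{n-1},
\]
which is therefore independent of $x$ and $b$. For $x=z$ and $b=\bar z$, the form $\Omega$ is a nonzero multiple of the Fubini--Study form, and the integral is not zero.

In general, convolve $x$ and $b$ with a smooth approximate identity on the unitary group. The resulting maps $x_\varepsilon,b_\varepsilon$ are smooth and equivariant. They converge to $x,b$ uniformly and in $W^{1,p}$ for all $p<\infty$. The same remains true after dividing $b_\varepsilon$ by the invariant function $b_\varepsilon(x_\varepsilon)$, which tends to $1$. The integrand involves only first derivatives, so the integrals converge.
\end{proof}

\begin{proposition}\label{prop:coordinates}
There are linear coordinates on $X$, and finitely many nonnegative vectors $v_j\in U$ and $a_k\in U^*$, with the following properties.
\begin{enumerate}[\rm (i)]
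\item $a_k(v_j)=1$ for all $j$ and $k$.
\item $\zeta v_j\in U$ and $\zeta a_k\in U^*$ for all $j$, $k$, and $\zeta\in\T^n$.
\item Every $i\in[n]$ lies in the support of some $v_j$ and of some $a_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with arbitrary coordinates. We parametrize pairs of norming vectors by the proximal map of Minty and Moreau~\cite{Moreau}. For $z\in\Sigma$, let $\xi$ be the minimizer of $\frac12\|\xi\|^2+\frac12\|z-\xi\|_2^2$, and put $\beta:=\overline{z-\xi}\in X^*$. The optimality condition says that $\beta(\xi)=\|\xi\|^2=\|\beta\|^2$. This number is not zero, since $z\neq0$. The map $z\mapsto\xi$ is Lipschitz and semialgebraic, and it commutes with scalars of modulus one. So $x(z):=\xi/\|\xi\|$ and $b(z):=\beta/\|\beta\|$ are semialgebraic maps that satisfy the hypotheses of Lemma~\ref{lem:chern}.

By Carath\'eodory's theorem and semialgebraic selection, we can write
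\[
 x(z)=\sum_j\lambda_j(z)\,v_j(z),\qquad b(z)=\sum_k\mu_k(z)\,a_k(z)
\]
as finite convex combinations with $v_j(z)\in U$ and $a_k(z)\in U^*$, where all functions are semialgebraic. By Lemma~\ref{lem:chern}, there are an open set $D\subseteq\Sigma$ and a point $z_0\in D$ with the following properties. All these functions are smooth on $D$. Each $v_j$ maps $D$ into a single $U_\rho$, and each $a_k$ into a single $U_\sigma^*$. Each weight is positive on $D$ or vanishes on $D$. The form $\eta\wedge\Omega^{n-1}$ does not vanish at $z_0$. We discard the indices with vanishing weight.

Since $b(z)(x(z))=1$, we have $a_k(z)(v_j(z))=1$ for all $j$, $k$, and $z\in D$. Define $u_{jk}(z):=a_k(z_0)(v_j(z))$. Lemma~\ref{lem:rankone} gives $u_{jk}(z)=u_{jk}(z')\cdot a_k(z')(v_j(z))$. Taking $z=z_0$ shows that $u_{jk}$ has no zeros, so $|u_{jk}|=1$ and
\begin{equation}\label{eq:kernel}
 a_k(z')(v_j(z))\ =\ u_{jk}(z)\,\overline{u_{jk}(z')}\qquad(z,z'\in D).
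\end{equation}
Near $z_0$ write $u_{jk}=\exp(\sqrt{-1}\,\theta_{jk})$. From~\eqref{eq:kernel} and $\sum_jd\lambda_j=0$ we get
\[
 \eta\ =\ \sqrt{-1}\,\sum_{j,k}\lambda_j\mu_k\,d\theta_{jk}.
\]
Every term in the expansion of $\eta\wedge(d\eta)^{n-1}$ contains a product of $n$ of the forms $d\theta_{jk}$. So some $n$ of these forms are linearly independent at $z_0$. Call the corresponding functions $u_1,\dots,u_n$. The image of $u=(u_1,\dots,u_n)\colon D\to\T^n$ then has nonempty interior. In particular, $u_1,\dots,u_n$ are linearly independent.

Now freeze the weights at $z_0$, and put $y(z):=\sum_j\lambda_j(z_0)v_j(z)$ and $c(z):=\sum_k\mu_k(z_0)a_k(z)$. By~\eqref{eq:kernel},
\begin{equation}\label{eq:gram}
 c(z')(y(z))\ =\ \sum_{j,k}\lambda_j(z_0)\mu_k(z_0)\,u_{jk}(z)\,\overline{u_{jk}(z')}.
\end{equation}
As a kernel on $D\times D$, the left side has rank at most $n$. The right side is a Gram kernel with positive weights, so its rank is the dimension of the span of the functions $u_{jk}$. Hence the rank is exactly $n$, the vectors $y(z)$ span $X$, the functionals $c(z')$ span $X^*$, and each $u_{jk}$ is a linear combination $\sum_i\gamma_iu_i$. For such a combination, $|\sum_i\gamma_i\zeta_i|=1$ holds on an open subset of $\T^n$, and thus on all of $\T^n$. Therefore exactly one $\gamma_i$ is nonzero, and evaluation at $z_0$ shows that it equals $1$. So $u_{jk}=u_{i(j,k)}$ for an index $i(j,k)\in[n]$, and every index occurs. The right side of~\eqref{eq:gram} becomes $\sum_i\pi_iu_i(z)\overline{u_i(z')}$ with all $\pi_i>0$.

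Since the $y(z)$ span $X$, every $w\in X$ determines scalars $w_i$ such that $c(z')(w)=\sum_iw_i\overline{u_i(z')}$ for all $z'\in D$. The map $w\mapsto(w_i)$ is linear, and it is injective because the $c(z')$ span $X^*$. We take it as our new system of coordinates. Then $y(z)_i=\pi_iu_i(z)$. Pairing $v_j(z)$ with $c(z')$ and $a_k(z')$ with $y(z)$, we read off from~\eqref{eq:kernel} that
\[
 v_j(z)_i\ =\ u_i(z)\sum_{k:\,i(j,k)=i}\mu_k(z_0),
 \qquad
 a_k(z)_i\ =\ \frac{\overline{u_i(z)}}{\pi_i}\sum_{j:\,i(j,k)=i}\lambda_j(z_0).
\]
So $v_j:=v_j(z_0)$ and $a_k:=a_k(z_0)$ are nonnegative and satisfy (i) and (iii). The set of $\zeta\in\T^n$ with $\zeta v_j\in U$ is real algebraic and contains $u(D)$. It is therefore all of $\T^n$. The same argument applies to $a_k$, which proves (ii).
\end{proof}

We keep these coordinates and normalize them. Let $v\in U$. By (ii), the continuous function $\zeta\mapsto|(\zeta a_k)(v)|$ takes values in $\{0,1\}$, so it is constant on $\T^n$. Hence at most one of the products $(a_k)_iv_i$ is nonzero, and such a product has modulus $1$. Using (iii), rescale each coordinate $i$ so that $(a_k)_i=1$ for some $k$. Then all coordinates of all $v\in U$ have modulus $0$ or $1$. In particular, the $v_j$ are indicator vectors. The same argument, with the $v_j$ in place of the $a_k$, shows that all coordinates of all $a\in U^*$ have modulus $0$ or $1$.

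Call a vector $w$ of $X$ or of $X^*$ \Def{free} if $\|\zeta w\|\le1$ for all $\zeta\in\T^n$. The free vectors of either space form a closed convex set. Let $\mathcal C:=\{\supp a:a\in U^*\}$. The nonnegative free vectors of $X$ form the $n$-dimensional polytope
\[
 Q\ :=\ \{r\in\R^n_{\ge0} \ :\ r(C)\le1\text{ for all }C\in\mathcal C\}.
\]
A set $C\in\mathcal C$ is \Def{tight} at $r\in Q$ if $r(C)=1$.

\begin{lemma}\label{lem:tight}
Let $x\in X$ and $b\in X^*$ be free vectors with positive coordinates and $b(x)=1$. If $C\in\mathcal C$ is tight at $x$, then $\1_C\in X^*$ is free.
\end{lemma}

\begin{proof}
Choose $\zeta\in\T^n$ with $\zeta\1_C\in U^*$. Fix $0<\tau<1$ and put $g:=(1-\tau)b+\tau\1_C$. We claim that $\zeta'g\in B_{X^*}$ for all $\zeta'\in\T^n$ close to $\zeta$.

Let $v\in U$. If $|C\cap\supp v|\le1$, then $|(\zeta'g)(v)|\le1$ for every $\zeta'$. The remaining $v\in U$ form a compact set, because supports are locally constant on $U$. Let $v$ be one of them. Since $b$ is free, $\sum_ib_i|v_i|\le1$. If $|(\zeta b)(v)|=1$, then the numbers $\zeta_iv_i$ with $i\in\supp v$ would all be equal, as $b$ is positive. This would give $|(\zeta\1_C)(v)|\ge2$, which is impossible. Hence $|(\zeta b)(v)|<1$ and $|(\zeta g)(v)|<1$. The claim follows by compactness.

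For each $C'\in\mathcal C$, the set of $\zeta'\in\T^n$ with $\zeta'\1_{C'}\in U^*$ is real algebraic. So either it is nowhere dense or $\1_{C'}$ is free. Choose $\zeta'$ close to $\zeta$ and outside all of the nowhere dense sets. The functional $\zeta'g\in B_{X^*}$ takes the value $g(x)=1$ at the point $\bar\zeta'x\in B_X$. It is therefore a convex combination of functionals $a\in U^*$ with $a(\bar\zeta'x)=1$. Since $x$ is positive and $x(\supp a)\le1$, each such $a$ equals $\zeta'\1_{C'}$ with $C'=\supp a$. By the choice of $\zeta'$, all these $\1_{C'}$ are free, and so $g$ is free. Now let $\tau\to1$.
\end{proof}

To reach all facets of $Q$ we use the optimization problem behind Lozanovskii's factorization and graph entropy; see~\cite{CKLMS}.

\begin{theorem}\label{thm:structure}
Every complex Boolean space of dimension $n$ is isometric to $X_G$ for a perfect graph $G$ on $n$ vertices.
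\end{theorem}

\begin{proof}
For a probability vector $\pi$ with positive entries, let $x^\pi$ be the unique maximizer of $\prod_ir_i^{\pi_i}$ over $r\in Q$. It is positive and depends continuously on $\pi$. Put $b^\pi_i:=\pi_i/x^\pi_i$, so that $b^\pi(x^\pi)=1$. By the optimality conditions, $b^\pi$ is a convex combination of the vectors $\1_C$ with $C$ tight at $x^\pi$. Conversely, let $x\in Q$ and $b$ be positive vectors with $b(x)=1$ and $b(r)\le1$ for all $r\in Q$. Then $x=x^\pi$ and $b=b^\pi$ for $\pi_i=b_ix_i$.

Let $\Pi$ be the set of $\pi$ for which $b^\pi$ is free. It is closed in the open simplex. It is not empty, because the average of the $v_j$ and the average of the $a_k$ are positive and free and pair to $1$. It is also open. Indeed, let $\pi\in\Pi$. For $\pi'$ close to $\pi$, every $C$ that is tight at $x^{\pi'}$ is tight at $x^\pi$. So $\1_C$ is free by Lemma~\ref{lem:tight}, and hence $b^{\pi'}$ is free. Thus $\Pi$ is the whole open simplex.

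Now let $r(C)\le1$ define a facet of $Q$. Take a positive point of this facet and increase its coordinates until it becomes a point $x$ that is maximal in $Q$. The set $C$ is still tight at $x$, and every $i\in[n]$ lies in a tight set. So the average $b$ of the indicators of the tight sets is positive, and $x=x^\pi$ for some $\pi$. By Lemma~\ref{lem:tight}, $\1_C$ is free. Therefore $\sum_{i\in C}|w_i|\le1$ for all $w\in B_X$. As this holds for all such facets, $w\in B_X$ implies $|w|\in Q$. The converse holds because the points of $Q$ are free. Hence
\[
 B_X\ =\ \{w\in\C^n \ :\ |w|\in Q\}.
\]

Since $B_X=\conv U$, every point of $Q$ lies below a convex combination of the indicator vectors $|v|\in Q$ with $v\in U$. So $Q$ is a lattice polytope, and $B_X\cap\R^n$ is an unconditional reflexive polytope. By Theorem~\ref{thm:KOS}, $Q=P_G$ for a perfect graph $G$, and $X=X_G$.
\end{proof}

\section{The diameter}\label{sec:diameter}

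\begin{theorem}\label{thm:main}
The Banach--Mazur diameter $\Delta_n$ of the set of complex $n$-dimensional spaces with numerical index one satisfies
\[
 \sqrt{n/3}\ \le\ \Delta_n\ \le\ C\sqrt n\,\log^3(2n).
\]
The same bounds hold for the set of all complex Boolean spaces of dimension $n$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorems~\ref{thm:mcgregor}, \ref{thm:structure}, and~\ref{thm:distance}.

The lower bound is the classical estimate for $\ell_1^n$ and $\ell_\infty^n$, which both have index one. Suppose that $\|x\|_\infty\le\|Tx\|_1\le\delta\|x\|_\infty$ for all $x$, and let $\varepsilon$ be a uniformly random sign vector. The inequalities of Khintchine and Minkowski give
\[
 \delta\ \ge\ \mathbb E\|T\varepsilon\|_1\ \ge\ \frac1{\sqrt3}\sum_j\Bigl(\sum_i|T_{ji}|^2\Bigr)^{1/2}
 \ \ge\ \frac1{\sqrt3}\Bigl(\sum_i\|Te_i\|_1^2\Bigr)^{1/2}\ \ge\ \sqrt{n/3}. \qedhere
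\]
\end{proof}

Theorem~\ref{thm:structure} fails over $\R$: the plane normed by a regular hexagon is Boolean and is not of the form $X_G$. Theorem~\ref{thm:distance} nevertheless covers several real families. The \Def{Hansen polytope} of a perfect graph $G$ is the convex hull of $P_G\times\{1\}$ and its negative. It is the unit ball of a space of index one~\cite{Hansen}.

\begin{corollary}\label{cor:real}
Let $X$ and $Y$ be real $n$-dimensional spaces, each of one of the following kinds:
\begin{enumerate}[\rm (a)]
\item it has numerical index one and a $1$-unconditional basis;
\item its unit ball is a locally anti-blocking reflexive polytope;
\item its unit ball is the Hansen polytope of a perfect graph.
\end{enumerate}
Then $d(X,Y)\le25\,C\sqrt n\,\log^3(2n)$.
\end{corollary}

\begin{proof}
It is enough to show that each such space is within distance $5$ of the space of a perfect graph. In case (a) it is isometric to one, by Reisner's theorem~\cite{Reisner}. Reisner works with CL-spaces, which in finite dimensions are exactly the spaces of index one; see~\cite{KMP}.

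In case (b), Theorem~\ref{thm:KOS} gives a perfect graph $G$ such that $\|\cdot\|$ and $\|\cdot\|_G$ agree on nonnegative vectors. Coordinate projections are contractions for both norms. Splitting $x$ into its positive and negative parts yields $\frac12\|x\|_G\le\|x\|\le2\|x\|_G$.

In case (c), let $P$ be the Hansen polytope of $G$, and let $G'$ arise from $G$ by adding an isolated vertex. The unit ball of $X_{G'}$ is $B_{X_G}\times[-1,1]$, and it contains $P$. For a stable set $S$ we have $(\1_S,0)=(\1_S,1)-(0,1)\in2P$. Hence $B_{X_G}\times\{0\}\subseteq4P$, and the unit ball of $X_{G'}$ is contained in $5P$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Real scalars}
We have not settled the question of Kadets, Mart\'in, and Pay\'a for all real spaces. By Theorem~\ref{thm:mcgregor}, the unit balls concerned are the centrally symmetric polytopes in which every vertex lies on one of any two opposite facets. The argument of Section~\ref{sec:complex} depends on the circle action. The argument of Section~\ref{sec:distance} needs a large supply of contractive projections, and we do not know a substitute for them in general.

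\begin{question}
Is the diameter of the set of real $n$-dimensional spaces with numerical index one equal to $n^{1/2+o(1)}$?
\end{question}

\subsection{The logarithmic factor}
One logarithm in Theorem~\ref{thm:distance} comes from the union bound in Lemma~\ref{lem:orthogonal}. The other two come from adding up the homogeneous pieces with the triangle inequality. For symmetric bases no logarithm is needed~\cite{TJsym}.

\begin{question}
Is $d(X_G,X_H)=O(\sqrt n)$ for all perfect graphs $G$ and $H$ on $n$ vertices?
\end{question}

By Theorem~\ref{thm:structure}, a positive answer would determine $\Delta_n$ up to a constant factor.

\end{document}
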